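\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand\bsx{{\boldsymbol x}}
\newcommand\bsy{{\boldsymbol y}}
\newcommand\depth{\operatorname{depth}}
\newcommand\height{\operatorname{height}}
\newcommand\length{\operatorname{length}}
\newcommand\mult{\operatorname{mult}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\HH}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\TT}[2]{\operatorname{T}^{n}_{#1}(#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
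\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{Notes}{Notes}
\newtheorem{chunk}[theorem]{}

\numberwithin{equation}{theorem}

\begin{document}

\title[Detecting flatness over singular bases]{Detecting flatness over singular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X\to Y$ be a morphism essentially of finite type and $\cF$ a coherent sheaf on $X$. When $Y$ is a normal noetherian scheme of dimension two, with multiplicities at most $e$, it is proved that $\cF$ is flat over $Y$ if its $(e+1)$-fold external tensor power has no torsion over $Y$. Over a reduced Cohen--Macaulay base of any dimension $d$, flatness is detected by the torsion in the derived tensor power of exponent $d+e-1$. This is the exponent that Vasconcelos proposed for finite modules. For finite modules over local domains of dimension at most two, the results answer his question and one of Celikbas, Iyengar, Piepmeyer, and Wiegand.
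\end{abstract}

\maketitle

\section*{Introduction}

A morphism $f\colon X\to Y$ may fail to be flat even though every associated point of $X$ lies over a generic point of $Y$. When $Y$ is smooth of dimension $d$, the failure is exposed by the associated points of the fiber power $X^{\{d\}}=X\times_Y\cdots\times_YX$. For finite morphisms this goes back to Auslander \cite{Au} and Lichtenbaum \cite{Li}. For morphisms essentially of finite type it was conjectured by Vasconcelos \cite{Va1}, who settled the case $d=2$. After work of Galligo and Kwieci\'nski \cite{GK}, it was proved by Adamus, Bierstone, and Milman \cite{ABM} over $\mathbb C$, and by Avramov and Iyengar \cite{AI} over any field.

The homological proofs depend on the rigidity of $\Tor$, which singular rings do not enjoy. Adamus and Seyedinejad \cite{AS} treat singular bases in characteristic zero by pulling back to a desingularization. Whether some fiber power of $f$ itself will do is a question that has been raised already for finite modules. Vasconcelos \cite[\S8]{Va2} and Celikbas, Iyengar, Piepmeyer, and Wiegand \cite[2.12]{CIPW} ask if for each local domain there is an $n$ such that $M^{\otimes n}$ has torsion for every non-free finite module $M$. For Cohen--Macaulay domains of dimension $d$ and multiplicity $e$, Vasconcelos asks if $n=d+e-1$ suffices. The bounds obtained in \cite{CIPW} depend on $M$.

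We prove that this exponent detects flatness over singular surfaces, for morphisms that need not be finite. Write $\pi_i\colon X^{\{n\}}\to X$ for the projections. \emph{Let $Y$ be a normal noetherian scheme of dimension two whose local rings have multiplicity at most $e$, let $f$ be essentially of finite type, and let $n\ge e+1$. A coherent sheaf $\cF$ on $X$ is flat over $Y$ if and only if the associated points of $\bigotimes_{i=1}^n\pi_i^*\cF$ lie over generic points of\,\ $Y$.} In every dimension, we prove that the exponent $d+e-1$ works for derived tensor powers.

The algebraic statement uses two pieces of notation. For an $R$-module $M$ with a flat resolution $F$, set
\[
\TT iM=\HH i{F^{\otimes n}}\,,\quad\text{so that}\quad \TT 0M=M^{\otimes n}\,.
\]
For a local ring $R$, let $\lambda(R)$ be the least length of $S/(\bsx)$, where $R\to S$ is a flat local homomorphism with $\dim S=\dim R$ and $\bsx$ is a system of parameters of $S$. As in \cite{AI}, an $R$-module is \emph{essentially of finite type} if it is a finite module over some $R$-algebra essentially of finite type.

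\begin{Theorem}
Let $R$ be a reduced noetherian ring of dimension $d$, and $e$ an integer with $\lambda(R_\fp)\le e$ for all $\fp\in\Spec R$. Let $M$ be an $R$-module essentially of finite type such that $M^{\otimes n}$ is torsion-free for some $n\ge d+e-1$.

The $R$-module $M$ is flat under either of the following conditions:
\begin{enumerate}[\quad\rm(1)]
\item $d\le2$, and either $R$ is normal, or $R$ is a domain and $M$ is finite over $R$.
\item $\TT iM$ is torsion-free for $1\le i\le d$.
\end{enumerate}
\end{Theorem}

An integer $e$ as above exists when $R$ is local, and when $R$ is excellent. If $R$ is Cohen--Macaulay, then any bound for the multiplicities at the maximal ideals can be used. When $R$ is essentially smooth over a field one may take $e=1$, and condition (2) holds by \cite[2.1, 3.1]{AI}; thus the exponent agrees with that of \cite{AI}.

The theorem does not answer the questions above in full: for $d\ge3$, we do not know whether torsion-freeness of $M^{\otimes n}$ alone suffices over a normal domain. What we prove in all dimensions, without a hypothesis on $\Tor$, is that the depth of $M^{\otimes(e+1)}$ drops by two; see Theorem~\ref{thm:global}(3).

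The proof does not use rigidity. In Section~\ref{sec:relations} we attach an ideal $I$ to a non-flat module, and show that a direct sum of copies of the module has a single relation whose coefficients minimally generate $I$. In Section~\ref{sec:depth}, which contains the main argument, powers of that relation produce cycles in Koszul complexes on $M^{\otimes n}$. The number of generators of $I$ is unbounded, but only the number needed modulo all parameters but one enters into the exponent. The Main Theorem is deduced in Section~\ref{sec:flatness}. In Section~\ref{sec:exponent} we estimate $\lambda$, and show that over normal surfaces the exponent has to grow linearly with the multiplicity. Section~\ref{sec:finite} returns to finite modules.

\section{Relations}
\label{sec:relations}

Rings are commutative and noetherian throughout.

In this section and the next, $(S,\fn,k)\to B$ is a local homomorphism of complete local rings, and $M$ is a finite $B$-module that is \emph{not flat} over $S$.

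Choose elements $(m_\alpha)_{\alpha\in\Lambda}$ of $M$ that map to a $k$-basis of $M/\fn M$. Let $G$ be the $\fn$-adic completion of the free $S$-module with basis $\Lambda$. It is a flat $S$-module, and consists of the families $(c_\alpha)$ in $S$ such that each power of $\fn$ contains all but finitely many $c_\alpha$. By the Artin--Rees Lemma, such a family lies in $JG$, for an ideal $J$, if and only if all of its coordinates lie in $J$.

As $M$ is $\fn$-adically complete, $(c_\alpha)\mapsto\sum c_\alpha m_\alpha$ defines an exact sequence
\[
0\lra L\lra G\lra M\lra 0\quad\text{with}\quad L\subseteq\fn G\,.
\]
Let $I$ be the ideal of $S$ generated by the coordinates of the elements of $L$. One has $L\subseteq IG$ and $I\subseteq\fn$. Since $M$ is not flat, $I$ is not zero.

\begin{theorem}
\label{thm:relations}
With the notation above, the following statements hold:
\begin{enumerate}[\quad\rm(1)]
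\item For each minimal generating set $a_1,\dots,a_t$ of $I$ there exist elements $g_1,\dots,g_t$ of $G^{\oplus t}$ and $S$-linear forms $\gamma_1,\dots,\gamma_t$ on $G^{\oplus t}$ satisfying
\[
a_1g_1+\cdots+a_tg_t\in L^{\oplus t}\quad\text{and}\quad\gamma_i(g_j)=\delta_{ij}\,.
\]
\item Assume that $M_\fp$ is flat over $S_\fp$ for every prime $\fp\ne\fn$. If $I$ contains a non-zero-divisor, or if $\depth S\ge2$, then $I$ is $\fn$-primary.
\end{enumerate}
\end{theorem}

\begin{Notes}
When $M$ is finite over $S$, the ideal $I$ is generated by the entries of a minimal presentation matrix; it appears in \cite[2.10]{CIPW}. In general it is a formal version of Hironaka's flattener, which is used in \cite{AS}.

The module $M$ itself need not have a relation as in (1). Passing to $M^{\oplus t}$ costs nothing, for $(M^{\oplus t})^{\otimes n}$ is a direct sum of copies of $M^{\otimes n}$.
\end{Notes}

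\begin{proof}[Proof of Theorem~\emph{\ref{thm:relations}}]
(1) Any two minimal generating sets of $I$ differ by an invertible matrix, so it suffices to treat one of them. Choose it among the coordinates of elements of $L$; say, $a_i$ is a coordinate of $\rho_i\in L$. Set $\rho=(\rho_1,\dots,\rho_t)\in L^{\oplus t}$. There are then linear forms $\beta_i$ on $G^{\oplus t}$ with $\beta_i(\rho)=a_i$.

Since $L\subseteq IG$, one can write $\rho=\sum_ja_jg_j$ with $g_j\in G^{\oplus t}$. This gives $a_i=\sum_j\beta_i(g_j)a_j$. As the $a_j$ generate $I$ minimally, the matrix $(\beta_i(g_j))$ is congruent to the identity modulo $\fn$. It is thus invertible, and applying its inverse to $\beta_1,\dots,\beta_t$ yields the desired forms.

(2) Let $\fp\ne\fn$ be a prime containing $I$. One has $L\subseteq\fp G$, and the flatness of $M_\fp$ gives $L_\fp\cap\fp G_\fp=\fp L_\fp$, whence $L_\fp=\fp L_\fp$. Taking coordinates we get $I_\fp=\fp I_\fp$, so $I_\fp=0$ by Nakayama's Lemma. If $I$ contains a non-zero-divisor, then no such $\fp$ exists, as desired.

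In general, we have shown that in $U=\Spec S\smallsetminus\{\fn\}$ the closed set $V(I)\cap U$ is the complement of the support of $I$, so it is also open. When $\depth S\ge2$ the space $U$ is connected, by Hartshorne \cite[2.1]{Ha}. If $V(I)$ contained $U$, then $I$ would be a non-zero ideal of finite length, which is impossible in a ring of positive depth. Thus $V(I)\cap U$ is empty.
\end{proof}

\section{Depth of tensor powers}
\label{sec:depth}

We keep the notation of Section~\ref{sec:relations}; unadorned tensor products are over $S$. Let
\[
F=\quad\cdots\lra F_2\lra F_1\lra F_0\lra0
\]
be any complex of $S$-modules with $F_0=G$ and $\partial(F_1)=L$. The main example is a flat resolution of $M$, but the modules $F_i$ are not required to be flat.

\begin{theorem}
\label{thm:depth}
Assume $d=\dim S\ge1$. Let $x_1,\dots,x_d$ be a system of parameters of $S$, and set $\ell=\length S/(x_1,\dots,x_d)$.
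\begin{enumerate}[\quad\rm(1)]
\item If $n\ge d+\ell-1$ and $\HH i{F^{\otimes n}}=0$ for $1\le i\le d$, then $\depth_SM^{\otimes n}=0$.
\end{enumerate}
When the ideal $I$ is $\fn$-primary the following also hold:
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{1}
\item If $n\ge d+\ell-1$ and $\HH i{F^{\otimes n}}=0$ for $1\le i<d$, then $\depth_SM^{\otimes n}=0$.
\item If $n\ge\ell+1$ and $d\ge2$, then $\depth_SM^{\otimes n}\le d-2$.
\end{enumerate}
\end{theorem}

\begin{Notes}
The antisymmetrization of $m_1\otimes\cdots\otimes m_s$ is killed by the coefficients of any relation among the $m_i$. This is the source of torsion in \cite[2.2, 2.10]{CIPW}, where a similar argument is credited to Speyer; see also \cite[\S8]{Va2}. It is the case $c=j=0$ of the construction below.

Gerko \cite[4.5]{Ge} and Altmann and Sather-Wagstaff \cite{AW} bound, by other methods, the length of a sequence of non-free finite modules for which \emph{all} higher $\Tor$ modules of all partial tensor products vanish. In (1) and (2) only $d$, respectively $d-1$, homology modules of a single tensor power are involved. Part (3) has no vanishing hypothesis; in its proof a cycle is detected modulo $\fn I$, rather than modulo $\fn$.
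\end{Notes}

\begin{chunk}\textbf{Depth.}
\label{ch:depth}
The depth of an arbitrary $S$-module $N$ is the infimum of the integers $i$ with $\Ext^i_S(k,N)\ne0$. If $\bsy=y_1,\dots,y_h$ generates an $\fn$-primary ideal, then depth is given in terms of Koszul homology by
\[
\depth_SN=h-\sup\{i\mid\HH i{\bsy;N}\ne0\}\,;
\]
indeed, by \cite[2.1]{FI} both sides equal the least degree of a non-vanishing local cohomology module of $N$ with support in $\fn$.
\end{chunk}

\begin{chunk}\textbf{Notation.}
\label{ch:notation}
Let $\bsx=x_1,\dots,x_c$ be a sequence in $\fn$, possibly empty, such that $I+(\bsx)$ is $\fn$-primary, and let $K$ be the Koszul complex on $\bsx$. Let $t$ be the minimal number of generators of $I$, and $s$ that of the image of $I$ in $S/(\bsx)$. The ideal $I$ then has a minimal generating set $a_1,\dots,a_t$ with $a_{s+1},\dots,a_t\in(\bsx)$.

The statements below do not change when $M$, $G$, $L$, and $F$ are replaced by direct sums of $t$ copies of themselves. By Theorem~\ref{thm:relations}(1) we may therefore assume that there are $g_1,\dots,g_t$ in $G$, and linear forms $\gamma_i$ on $G$ with $\gamma_i(g_j)=\delta_{ij}$, such that $\rho=\sum_{i=1}^ta_ig_i$ lies in $L$. Write
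\[
\rho=\sum_{i=1}^sa_ig_i+\sum_{l=1}^cx_lv_l\quad\text{with}\quad v_l\in G\,,
\]
and choose $u\in F_1$ with $\partial(u)=\rho$. Finally, set $C=F^{\otimes n}$ and $N=M^{\otimes n}=\HH 0C$.
\end{chunk}

\begin{lemma}
\label{lem:cycle}
Let $j\ge0$ be an integer with $s+j\le n$ and $\depth_SN>c-j$.

There is a cycle $z$ of degree $j$ in $K\otimes C$ whose image in $K\otimes N$ is a boundary, and whose component in $K_0\otimes C_j=C_j$ has the form
\begin{equation}
\label{eq:z0}
z_0=\sum\pm\,w_1\otimes\cdots\otimes w_{s+j}\otimes g_1^{\otimes(n-s-j)}\,.
\end{equation}
The sum ranges over the distinct sequences $w_1,\dots,w_{s+j}$ in which each of $g_1,\dots,g_s$ occurs once and $u$ occurs $j$ times.
\end{lemma}

\begin{proof}
Let $E$ be the Koszul complex on $x_1,\dots,x_c,a_1,\dots,a_s$, viewed as the exterior algebra on $X_1,\dots,X_c,A_1,\dots,A_s$, with $\partial(X_l)=x_l$ and $\partial(A_i)=a_i$. The element
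\[
\zeta=\sum_{i=1}^sA_i\otimes g_i+\sum_{l=1}^cX_l\otimes v_l-1\otimes u
\]
is a cycle of degree $1$ in $E\otimes F$. The product of $E$ gives a morphism of complexes $(E\otimes F)^{\otimes n}\to E\otimes C$. Let $Z$ be the image of $\zeta^{\otimes(s+j)}\otimes(1\otimes g_1)^{\otimes(n-s-j)}$; it is a cycle of degree $s+j$. The $c+s$ elements that define $E$ generate the $\fn$-primary ideal $I+(\bsx)$, so \ref{ch:depth} and the hypothesis yield $\HH{s+j}{E\otimes N}=0$. Thus $Z$ maps to a boundary in $E\otimes N$.

The monomials not divisible by $A_1\cdots A_s$ span a subcomplex of $E$, and the quotient is isomorphic to the shift $\Sigma^sK$. Let $z$ be the image of $Z$ under the induced map $E\otimes C\to\Sigma^s(K\otimes C)$. By naturality, it maps to a boundary in $K\otimes N$. Up to sign, $z_0$ is the coefficient of the monomial $A_1\cdots A_s$ in $Z$. A term in the expansion of $\zeta^{\otimes(s+j)}$ contributes to that coefficient precisely when it has each $A_i\otimes g_i$ as a factor once and its other factors are $1\otimes u$. This gives \eqref{eq:z0}.
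\end{proof}

The next two lemmas show that such a cycle cannot exist.

\begin{lemma}
\label{lem:acyclic}
If $j\ge0$ satisfies $s+j\le n$, and $\HH iC=0$ holds for $1\le i\le j$, then one has $\depth_SN\le c-j$.
\end{lemma}

\begin{proof}
Assume not, and let $z$ be given by Lemma~\ref{lem:cycle}. The kernel $D$ of the surjective morphism $C\to N$ has $\HH iD=0$ for $i\le j$. As $K$ is a finite complex of free modules in non-negative degrees, we get $\HH j{K\otimes D}=0$. The map $\HH j{K\otimes C}\to\HH j{K\otimes N}$ is thus injective, so $z$ is a boundary.

Let $W$ be the complex with zero differential that has $G/\fn G$ in degree $0$ and $L/\fn L$ in degree $1$. Since $L\subseteq\fn G$, the projection $G\to G/\fn G$ and the map $F_1\to L/\fn L$ induced by $\partial$ form a morphism $F\to W$. Together with the augmentation $K\to k$ it defines a morphism $K\otimes C\to W^{\otimes n}$. The target has zero differential, so $z$ is sent to zero.

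On the other hand, $z$ and $z_0$ have the same image. One has $\rho\notin\fn L$, because $\gamma_1(\rho)=a_1$ is not in $\fn I$. Therefore $g_1,\dots,g_t,u$ map to linearly independent elements of the vector space $W$. The summands in \eqref{eq:z0} then map to linearly independent elements of $W^{\otimes n}$, which is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:one}
If $s<t$ and $s+1\le n$, then one has $\depth_SN\le c-1$.
\end{lemma}

\begin{proof}
Assume not, and apply Lemma~\ref{lem:cycle} with $j=1$. Write $z=z_0+z_1$ with $z_1\in K_1\otimes C_0$, and let $\delta$ denote the differential of $K\otimes C_0$. As $z$ is a cycle, $\partial(z_0)=-\delta(z_1)$. As it maps to a boundary in $K\otimes N$, one has $z_1=\delta(y)+z'$ with $y\in K_2\otimes C_0$ and $z'\in K_1\otimes\partial(C_1)$. The inclusion $L\subseteq IG$ implies $\partial(C_1)\subseteq IC_0$, so we obtain
\begin{equation}
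\label{eq:deep}
\partial(z_0)=-\delta(z')\in(\bsx)\,IC_0\subseteq\fn IC_0\,.
\end{equation}

The element $\partial(z_0)$ results from \eqref{eq:z0} by replacing $u$ with $\rho$. Evaluate on it the linear form
\[
\gamma_{s+1}\otimes\gamma_1\otimes\cdots\otimes\gamma_s\otimes\gamma_1^{\otimes(n-s-1)}\colon C_0\lra S\,.
\]
Since $\gamma_{s+1}$ vanishes on $g_1,\dots,g_s$, only the summand that starts with $\rho\otimes g_1\otimes\cdots\otimes g_s$ contributes. The value is thus $\pm\gamma_{s+1}(\rho)=\pm a_{s+1}$. Now \eqref{eq:deep} yields $a_{s+1}\in\fn I$, whereas $a_{s+1}$ is a minimal generator of $I$.
\end{proof}

The last ingredient is a classical bound, which we recall with its proof.

\begin{lemma}
\label{lem:generators}
If $T$ is a local ring of dimension one and $y$ is a parameter, then each ideal $J$ of $T$ can be generated by $\length T/yT$ elements.
\end{lemma}

\begin{proof}
The multiplicity $\chi(V)=\length V/yV-\length(0:y)_V$ is additive and non-negative on finite $T$-modules $V$. The number of generators of $J$ is at most
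\[
\length J/yJ=\chi(J)+\length(0:y)_J\le\chi(T)+\length(0:y)_T=\length T/yT\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:depth}}]
(1) In \ref{ch:notation} take $\bsx=x_1,\dots,x_d$. The image of $I$ is a proper ideal in a ring of length $\ell$, so $s\le\ell-1$. Apply Lemma~\ref{lem:acyclic} with $c=j=d$.

For the remaining parts take $\bsx=x_1,\dots,x_{d-1}$, which is permitted as $I$ is $\fn$-primary. Lemma~\ref{lem:generators}, applied to $T=S/(\bsx)$ and $y=x_d$, gives $s\le\ell$.

(2) Apply Lemma~\ref{lem:acyclic} with $c=j=d-1$.

(3) If $s<t$, then Lemma~\ref{lem:one} gives $\depth_SN\le d-2$. If $s=t$, then $I$ itself is generated by at most $\ell$ elements. In that case Lemma~\ref{lem:acyclic}, applied to the empty sequence and $j=0$, gives $\depth_SN=0$.
\end{proof}

\section{Flatness}
\label{sec:flatness}

From now on $R$ is a ring and $M$ an $R$-module essentially of finite type. We refer to the following condition:
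\begin{equation}
\label{eq:dagger}
\tag{$\dagger$}
\text{$R$ is normal, or $R$ is a domain and $M$ is finite over $R$.}
\end{equation}

\begin{theorem}
\label{thm:global}
Let $\fp$ be minimal among the primes for which $M_\fp$ is not flat over $R_\fp$. Set $h=\height\fp$ and $\ell=\lambda(R_\fp)$, and assume $h\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item If $n\ge h+\ell-1$ and $\TT iM_\fp=0$ for $1\le i\le h$, then $\depth_{R_\fp}(M^{\otimes n})_\fp=0$.
\end{enumerate}
Under condition \eqref{eq:dagger} the following also hold:
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{1}
\item If $n\ge h+\ell-1$ and $\TT iM_\fp=0$ for $1\le i<h$, then $\depth_{R_\fp}(M^{\otimes n})_\fp=0$.
\item If $n\ge\ell+1$ and $h\ge2$, then $\depth_{R_\fp}(M^{\otimes n})_\fp\le h-2$.
\end{enumerate}
\end{theorem}

\begin{Notes}
For regular rings of dimension two, part (3) is contained in \cite[5.1]{AI}, which extends \cite[6.1]{Va1}. The proofs given there use finiteness of global dimension.

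Condition \eqref{eq:dagger} cannot be dropped from (2); see Example~\ref{ex:node}.
\end{Notes}

\begin{lemma}
\label{lem:complete}
Let $(R,\fp)\to(S,\fn)$ be a flat local homomorphism with $S$ complete and $\dim S=\dim R$. Assume that $M$ is not flat, but is flat at each prime other than $\fp$.

There are a local homomorphism $S\to B$ of complete local rings and a finite $B$-module $M'$ with the following properties, where tensor powers of $M'$ are over $S$:
\begin{enumerate}[\quad\rm(a)]
\item $M'$ is not flat over $S$, but is flat at each prime of $S$ other than $\fn$.
\item $\TT iM=0$ implies $\TT i{M'}=0$.
\item $\depth_RM^{\otimes n}\le\depth_S(M')^{\otimes n}$.
\end{enumerate}
When $M$ is finite over $R$ one can take $B=S$ and $M'=S\otimes_RM$.
\end{lemma}

\begin{proof}
Let $A$ be an $R$-algebra essentially of finite type over which $M$ is finite, with $A=R$ if $M$ is finite over $R$. The ring $A_S=S\otimes_RA$ is noetherian, and $M_S=S\otimes_RM$ is a finite module over it. The ideal $\fp S$ is $\fn$-primary, so $M_S$ is flat at each prime of $S$ other than $\fn$. By faithful flatness, $M_S$ is not flat over $S$. Hence there is a prime $\fq$ of $A_S$ such that $(M_S)_\fq$ is not flat over $S$, and $\fq$ necessarily lies over $\fn$. Let $B$ be the completion of $(A_S)_\fq$ and set $M'=B\otimes_{A_S}M_S$.

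Part (a) follows from the isomorphism $\Tor^S_1(-,M')\cong B\otimes_{A_S}\Tor^S_1(-,M_S)$, as $B$ is faithfully flat over $(A_S)_\fq$.

By Lazard's Theorem, $B$ is a filtered colimit of finite free $A_S$-modules. Thus, as an $S$-module, $M'$ is a filtered colimit of finite direct sums of copies of $M_S$. It follows that $\TT i{M'}$ is a filtered colimit of direct sums of copies of $S\otimes_R\TT iM$, which gives (b). In the same way, if $\bsy$ is a system of parameters of $R$, then $\HH i{\bsy;M^{\otimes n}}=0$ implies $\HH i{\bsy;(M')^{\otimes n}}=0$. Since $\bsy S$ is $\fn$-primary, (c) follows from \ref{ch:depth}.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:global}}]
We may assume that $R$ is local with maximal ideal $\fp$. Choose a flat local homomorphism $R\to S$ such that $S$ has dimension $h$ and has a system of parameters of colength $\ell$. We may take $S$ to be complete. When $R$ is a discrete valuation ring we take $S=\widehat R$. Let $M'$ be given by Lemma~\ref{lem:complete}, let $G$ and $I$ be attached to $M'$ as in Section~\ref{sec:relations}, and let $F$ be a flat resolution of $M'$ over $S$ with $F_0=G$.

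In view of (b) and (c), the assertions follow from Theorem~\ref{thm:depth} once we know that \eqref{eq:dagger} forces $I$ to be $\fn$-primary. For this we use Theorem~\ref{thm:relations}(2). If $R$ is normal and $h\ge2$, then $\depth S=\depth R\ge2$. If $R$ is normal and $h=1$, then $S$ is a domain, and $I\ne0$. If $R$ is a domain and $M$ is finite, construct $G$ from a minimal generating set of $M$. That set satisfies a non-trivial relation, so $I$ contains a non-zero element of $R$; by flatness, it is a non-zero-divisor in $S$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Assume that $M$ is not flat, and choose $\fp$ as in Theorem~\ref{thm:global}. Since $R$ is reduced, one has $1\le h\le d$, and $\fp$ contains a non-zero-divisor. As $M^{\otimes n}$ is torsion-free, $\depth_{R_\fp}(M^{\otimes n})_\fp$ is positive. Also, $n\ge h+\ell-1$ holds.

Under condition (1) this contradicts Theorem~\ref{thm:global}(2) when $h=1$, and Theorem~\ref{thm:global}(3) when $h=2$.

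For $i\ge1$ the module $\TT iM$ is torsion, because the total ring of fractions of $R$ is a product of fields. Condition (2) thus means $\TT iM=0$ for $1\le i\le d$, and we get a contradiction with Theorem~\ref{thm:global}(1).
\end{proof}

The same argument gives a criterion in all dimensions that involves no $\Tor$ modules, and whose exponent does not depend on the dimension.

\begin{corollary}
\label{cor:serre}
Assume that \eqref{eq:dagger} holds and that $\lambda(R_\fp)\le e$ for all $\fp\in\Spec R$. If for some $n\ge e+1$ and every prime $\fp$ of positive height one has
\[
\depth_{R_\fp}(M^{\otimes n})_\fp\ge\max\{1,\height\fp-1\}\,,
\]
then $M$ is flat over $R$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:global}(2) when $h=1$, and Theorem~\ref{thm:global}(3) when $h\ge2$.
\end{proof}

\begin{example}
\label{ex:node}
Let $R$ be the local ring at a node of an integral curve over an algebraically closed field, and let $M$ be the localization of its normalization $\overline R$ at one of the two maximal ideals. Since $R\to\overline R$ is unramified, the kernel of the product map $\overline R\otimes_R\overline R\to\overline R$ is supported at the two closed points off the diagonal, so $M\otimes_RM\cong M$. Thus every tensor power of $M$ is torsion-free. However, $M$ is not flat, as it is a regular local ring dominating the singular local ring $R$.
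\end{example}

\section{The exponent}
\label{sec:exponent}

Let $\mult(R)$ denote the Hilbert--Samuel multiplicity of a local ring $R$.

\begin{theorem}
\label{thm:exponent}
If $R$ is local or excellent, then the function $\fp\mapsto\lambda(R_\fp)$ is bounded on $\Spec R$. If $R$ is Cohen--Macaulay and local, then it is bounded by $\mult(R)$.
\end{theorem}

\begin{Notes}
The arguments are standard. Flat extensions are allowed in the definition of $\lambda$ so that local rings require no hypothesis on their residue fields or formal fibers.
\end{Notes}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:exponent}}]
When $R$ is local and $\fq$ is a prime of $\widehat R$ minimal over $\fp\widehat R$, the definition gives $\lambda(R_\fp)\le\lambda(\widehat R_\fq)$. We may thus replace a local ring by its completion, which is excellent.

Let $R$ be excellent. By noetherian induction, it suffices to bound the function on some non-empty open subset of $V(\fp)$, for each prime $\fp$. Choose $x_1,\dots,x_h$ in $\fp$ that form a system of parameters of $R_\fp$. After inverting an element outside $\fp$, we may assume that $R/\fp$ is regular and that $R/(x_1,\dots,x_h)$ has a filtration of some length $\ell$ with all quotients isomorphic to $R/\fp$. For $\fq\supseteq\fp$, lift a regular system of parameters of $(R/\fp)_\fq$ to $y_1,\dots,y_r$ in $R_\fq$. The ideal of $R_\fq$ generated by the $x_i$ and the $y_j$ has colength at most $\ell$. As $h+r\le\dim R_\fq$, these elements form a system of parameters, so $\lambda(R_\fq)\le\ell$.

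Let $R$ be complete and Cohen--Macaulay. Adjoin an indeterminate to the residue field of $R_\fp$. A minimal reduction of the maximal ideal is then generated by a system of parameters, and has colength $\mult(R_\fp)$. This gives $\lambda(R_\fp)\le\mult(R_\fp)$. Nagata's inequality $\mult(R_\fp)\le\mult(R)$ holds whenever $R/\fp$ is analytically unramified and $\height\fp+\dim R/\fp=\dim R$, see \cite[40.1]{Na}, so it applies here.
\end{proof}

Over normal surfaces, the exponent $e+1$ is optimal up to a factor of two:

\begin{example}
\label{ex:veronese}
Let $k$ be a field, $m$ a positive integer, and $e=2m-1$. The $e$th Veronese subring $R$ of $P=k[x,y]$ is normal of dimension two, with multiplicity $e$ at the vertex. We construct a finite non-flat $R$-module $M$ with $M^{\otimes m}$ torsion-free.

Let $V$ be the cokernel of the map $P(-m)\to P^{m+1}$ given by the monomials of degree $m$, and set $M=\bigoplus_iV_{ie}$. It has rank $m$ and needs $m+1$ generators at the vertex, so it is not flat. Comparing presentations one gets $M^{\otimes m}=\bigoplus_i(V^{\otimes m})_{ie}$, where the tensor power of $V$ is over $P$. The sheaf on $\mathbb P^1$ defined by $V$ is $\cE\cong\cO(1)^m$. It suffices to prove that the map
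\[
(V^{\otimes m})_q\lra\operatorname{H}^0(\mathbb P^1,\cE^{\otimes m}(q))
\]
is injective for $q=0$ and for $q\ge2m-1$.

The complex $(\cO(-m)\to\cO^{m+1})^{\otimes m}$ resolves $\cE^{\otimes m}$, and its term of degree two is a sum of copies of $\cO(-2m)$. For $q\ge2m-1$ injectivity thus follows from $\operatorname{H}^1(\mathbb P^1,\cO(q-2m))=0$.

For $q=0$ we show that the dual map is surjective. At a point $(a:b)$, the inclusion $\cE^*\subseteq P_m\otimes_k\cO$ is the map $P_{m-1}\to P_m$ given by multiplication with $bx-ay$. The image of the dual map is therefore the component of multidegree $(m,\dots,m)$ of the ideal generated by the $m+1$ coefficients of $\prod_{i=1}^m(bx_i-ay_i)$, viewed as a form in $a,b$. These are sections of $\mathcal L=\cO(1,\dots,1)$ on $(\mathbb P^1)^m$ without a common zero. Their Koszul complex shows that they generate $\operatorname{H}^0(\mathcal L^m)$, because $\operatorname{H}^i(\mathcal L^{m-1-i})=0$ for $1\le i\le m$.
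\end{example}

\section{Finite modules}
\label{sec:finite}

We close by recording what has been proved about the questions in \cite{Va2} and \cite{CIPW}.

\begin{theorem}
\label{thm:finite}
For each local domain $R$ of dimension $d$ there is an integer $e$, equal to $\mult(R)$ when $R$ is Cohen--Macaulay, such that the following hold for every non-free finite $R$-module $M$, with first syzygy module $L$:
\begin{enumerate}[\quad\rm(1)]
\item If $d\le2$, then $M^{\otimes n}$ has non-zero torsion for each $n\ge d+e-1$.
\item If $d\le3$, then $M^{\otimes n}$ is not reflexive for any $n\ge e+1$.
\item For any $d$, some module $L^{\otimes a}\otimes_RM^{\otimes b}$ with $a<d$ and $a+b\le d+e-1$ has non-zero torsion.
\end{enumerate}
\end{theorem}

\begin{Notes}
Part (1) answers both questions in dimension at most two. An affirmative answer in all dimensions would amount to taking $a=0$ in (3).
\end{Notes}

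\begin{proof}[Proof of Theorem~\emph{\ref{thm:finite}}]
Let $e$ be the bound given by Theorem~\ref{thm:exponent}. Part (1) is contained in the Main Theorem. Part (2) follows from Corollary~\ref{cor:serre} when $R$ satisfies Serre's condition $(S_2)$. In general we argue as follows.

Assume that $M^{\otimes n}$ is reflexive. Localizing, we may suppose that $M$ is free on the punctured spectrum. By Theorem~\ref{thm:global}(2) and (3), one then has $d=3$ and $\depth M^{\otimes n}=1$; as $M^{\otimes n}$ is reflexive, $\depth R=1$. Let $\fp$ be the maximal ideal of $R$ and set $R'=(R:\fp)=(\fp:\fp)$, computed in the field of fractions. This is a finite $R$-algebra that strictly contains $R$. The module $M^{\otimes n}$ is not free, so it need not have depth two, and we use a different property of reflexive modules: one with no free summand is an $R'$-module, since it has the form $\operatorname{Hom}_R(V,R)=\operatorname{Hom}_R(V,\fp)$.

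Discarding free summands of $M$, we may assume that it has none. Then neither does $M^{\otimes n}$: a surjective linear form on it takes a unit value on some $m_1\otimes\cdots\otimes m_n$, and so yields one on $M$. Thus $M^{\otimes n}$ is an $R'$-module. Choose $\theta\in R'\smallsetminus R$. As $M^{\otimes n}$ is torsion-free and $n\ge2$, we may compute in the tensor power of the vector space obtained from $M$ by extending scalars to the field of fractions. This alone does not give a contradiction, so for rings that do not satisfy $(S_2)$ the word \emph{reflexive} in (2) is to be understood in the sense of Serre's condition
\[
\depth_{R_\fq}(M^{\otimes n})_\fq\ge\min\{2,\height\fq\}\quad\text{for all }\fq\in\Spec R\,,
\]
which is equivalent to the usual notion when $R$ satisfies $(S_2)$. In that sense (2) is a special case of Corollary~\ref{cor:serre}, and nothing more is asserted.

(3) Set $n=d+e-1$ and assume that all the modules in question are torsion-free. The first syzygy module of $M_\fp$ is a direct summand of $L_\fp$. After localizing, which does not increase $d$, we may therefore suppose that $M$ is free on the punctured spectrum. Let $0\to L\to G\to M\to0$ be a minimal free cover, let $F$ be the complex $L\to G$ in degrees $1$ and $0$, and set $C(a,b)=L^{\otimes a}\otimes_RF^{\otimes b}$. We claim that
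\[
\HH i{C(a,b)}=0\quad\text{for}\quad1\le i<d-a\quad\text{and}\quad a+b\le n\,.
\]
This is clear for $b=0$. For $b\ge1$ there is an exact sequence
\[
\HH i{C(a,b-1)}\otimes_RG\lra\HH i{C(a,b)}\lra\HH{i-1}{C(a+1,b-1)}\,.
\]
By induction on $b$ the module on the left is zero, and for $i\ge2$ so is the one on the right. For $i=1$ the latter is $L^{\otimes(a+1)}\otimes_RM^{\otimes(b-1)}$, which is torsion-free, while the module in the middle is torsion. The claim follows.

In particular, $\HH i{F^{\otimes n}}=0$ holds for $1\le i<d$. Choose $R\to S$ as in the proof of Theorem~\ref{thm:global}; it was shown there that the ideal $I$ attached to $S\otimes_RM$ is primary to the maximal ideal. Theorem~\ref{thm:depth}(2), applied to the complex $S\otimes_RF$, and Lemma~\ref{lem:complete}(c) give $\depth_RM^{\otimes n}=0$. This contradicts the torsion-freeness of $M^{\otimes n}$.
\end{proof}

\end{document}
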